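\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cXb}{{\overline \cX}}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Bounding periods without $p$-adic analysis]{Bounding periods of subvarieties under \'etale maps without $p$-adic analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
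Using the binomial theorem and Krull's intersection theorem, we give a short proof of the bound of Bell, Ghioca and Tucker for the length of the orbit of a preperiodic subvariety under an \'etale endomorphism of a smooth scheme over a ring of $p$-adic integers. The proof works with the generic point of the subvariety, and it needs no analytic parametrization of orbits. It also removes the requirement that the given integral point be smooth on the subvariety, and it lowers the bound.
\end{abstract}

\maketitle

\section{Introduction}

The uniform boundedness conjecture of Morton and Silverman \cite{MS} predicts that the number of rational preperiodic points of an endomorphism of $\bP^N$ of degree $d\ge 2$ over a number field is bounded in terms of $N$, $d$ and the degree of the field. Bounds for periods of points which depend also on a prime of good reduction are known in great generality (see \cite{Fak, Hutz1, Huang}). Bell, Ghioca and Tucker \cite[Theorem~1.1]{BGT15} obtained a bound of this kind for subvarieties of any dimension, provided the map is \'etale.

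The purpose of this paper is to give an elementary proof of their theorem, in the slightly stronger form below. As in \cite{BGT19}, a \emph{subvariety} is closed and irreducible, and we give it the reduced structure. Its \emph{orbit} under $\Phi$ is the set of Zariski closures of its images under the iterates $\Phi^i$ ($i\ge0$), and it is \emph{preperiodic} if this set is finite. Morphisms are always over the base ring.

\begin{theorem}
\label{main}
Let $K/\Q_p$ be a finite extension with ring of integers $\fo_v$, residue field $k_v$ and ramification index $e$, and let $r\ge 0$ be an integer with $p^r>e/(p-1)$. Let $\Phi$ be an \'etale endomorphism of a smooth $\fo_v$-scheme $\cX$ with special fiber $\cXb$ and with generic fiber of dimension $g$. Then the orbit of any preperiodic subvariety $\cY\subseteq\cX$ with $\cY(\fo_v)\neq\emptyset$ has length at most
\[
p^{1+r}\cdot\#\GL_g(k_v)\cdot\#\cXb(k_v).
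\]
\end{theorem}

In \cite{BGT15}, some point of $\cY(\fo_v)$ is required to be smooth on the generic fiber of $\cY$, and $r$ is the least nonnegative integer with $2^r>e/(p-1)$. Since $p^r\ge 2^r$, Theorem~\ref{main} contains that statement for every prime $p$.

The proof in \cite{BGT15}, which is the only earlier proof we know of, moves the points of $\cY$ one at a time. It uses the Cohen structure theorem to write an iterate of $\Phi$ as a system of power series on a residue class, Poonen's theorem \cite{Poonen} to interpolate the orbit of each point analytically, and Strassmann's theorem on zeros of $p$-adic power series. To return from points to $\cY$, it uses the $p$-adic implicit function theorem, which shows that the points treated are Zariski dense.

We use none of these four results. Instead we restrict the iterates of a function to $\cY$, and study the resulting sequence in the function field of $\cY$. Thus no density statement is needed. Moreover, preperiodicity makes this sequence vanish on a whole arithmetic progression, which is much more than the infinite set of zeros required by Strassmann's theorem. From this stronger information, a congruence between polynomials shows that a certain module $L$ satisfies $L=\pi L$, where $\pi$ is a uniformizer. Beyond basic properties of smooth and \'etale morphisms, the only result we quote for Theorem~\ref{main} is \emph{Krull's intersection theorem}: if $I$ is a proper ideal of a Noetherian domain, then $\bigcap_i I^i=0$ (see \cite[Corollary~10.18]{AM}).

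The method also recovers the other application of $p$-adic analysis in \cite[Section~3]{BGT15}. This is an explicit bound for torsion groups of automorphisms (Theorem~\ref{torsion}), together with its consequence for Burnside's problem, which is due to Bass and Lubotzky \cite{BL}.

\begin{theorem}
\label{Burnside}
In characteristic $0$, a finitely generated torsion group of automorphisms of a geometrically irreducible quasiprojective variety is finite.
\end{theorem}

Several of our ingredients come from earlier work. The reduction to a fixed point on the special fiber and the shape of the bound are those of \cite{BGT15}, and Proposition~\ref{iterate} is a coordinate-free version of \cite[Proposition~2.1]{BGT15}. For periodic \emph{points}, Fakhruddin \cite{Fak} and then Huang \cite{Huang} argue algebraically with the powers of the maximal ideal of a local ring. They rely on the fact that the map has finite order on the orbit, which generally fails in positive dimension. The binomial expansion of iterates in terms of a difference operator, with the threshold $e/(p-1)$, is the basis of \cite{Poonen}. The ring $B$ in Proposition~\ref{rigid} is an algebraic counterpart of the rescaling of coordinates by $\pi$ in \cite{BGT10}. The statement of Proposition~\ref{sequence} is a weak form of the key step in Skolem's method, a step which Hansel \cite{Hansel} made elementary for sequences of integers. The estimate on binomial coefficients in its proof is the one behind Minkowski's lemma on torsion in congruence subgroups \cite{Min}. What we have not found in the literature is the argument $L=\pi L$ and its application at the generic point of $\cY$. For periods of subvarieties under certain ramified maps, see \cite{Hutz2, BGT19}.

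The paper is organized as follows. Section~\ref{algebra} contains three short algebraic propositions, from which we derive Theorem~\ref{main} in Section~\ref{orbits}. Section~\ref{groups} treats torsion groups, and Section~\ref{questions} comments on ramified maps.

\section{Commutative algebra}
\label{algebra}

We keep the notation $p$, $\fo_v$, $k_v$, $e$, $r$ of Theorem~\ref{main}. We fix a uniformizer $\pi$ of $\fo_v$ and normalize the valuation by $v(\pi)=1$, so that $v(p)=e$. An \emph{arithmetic progression} is a set $\{a+nj : j\ge0\}$ with integers $a\ge0$ and $n\ge1$.

\subsection{Sequences}

The following result takes the place of $p$-adic analysis.

\begin{proposition}
\label{sequence}
Let $B\supseteq\fo_v$ be a Noetherian domain in which $\pi$ is not a unit, let $b_0,b_1,\ldots\in B$, and let $c>e/(p-1)$ be an integer. If the sequence
\[
u_j=\sum_{i=0}^j\binom{j}{i}\pi^{ci}b_i\qquad(j\ge0)
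\]
is constant on an arithmetic progression, then it is constant.
\end{proposition}

\begin{proof}
After subtracting a constant from $b_0$, we may assume that $u_{a+nj}=0$ for all $j\ge0$. Let $\lambda:\fo_v[t]\lra B$ be the $\fo_v$-linear map with $\lambda(t^i)=b_i$, and let $L$ be its image. Put $T=1+\pi^ct$. Then $u_j=\lambda(T^j)$, so it suffices to show that $L=0$.

Consider the polynomial
\[
W=\frac{T^n-1}{n\pi^c}=t+\sum_{i=2}^n\binom{n-1}{i-1}\frac{\pi^{c(i-1)}}{i}\,t^i.
\]
If $p^h$ exactly divides $i\ge2$, then $i-1\ge p^h-1\ge h(p-1)$, and so
\[
v(i)=eh\le\frac{e(i-1)}{p-1}<c(i-1).
\]
Hence $W\in t+\pi\fo_v[t]$, and therefore
\begin{equation}
\label{congruence}
T^aW^j\in t^j+\pi\fo_v[t]\quad\text{for all }j\ge0.
\end{equation}
On the other hand, $(n\pi^c)^j\,T^aW^j=T^a(T^n-1)^j$ is an integer combination of the polynomials $T^{a+ni}$, all of which are killed by $\lambda$. Since $B$ is a domain containing $\fo_v$, we get $\lambda(T^aW^j)=0$. Applying $\lambda$ to \eqref{congruence} now gives $b_j\in\pi L$ for all $j$. Thus $L=\pi L$, and Krull's intersection theorem yields $L\subseteq\bigcap_i\pi^iB=0$.
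\end{proof}

\subsection{Local rings}
\label{local}

Let $(A,\fm)$ be a Noetherian local $\fo_v$-algebra with $\pi\in\fm$ and $A=\fo_v+\fm$. By an endomorphism of $A$ we mean a local homomorphism of $\fo_v$-algebras $A\lra A$. We say that an endomorphism $\tau$ has \emph{level} $c$, where $c$ is a positive integer, if
\[
(\tau-1)(\fm^i)\subseteq\fm^{i+c}\quad\text{for all }i\ge0.
\]
If $\tau$ acts trivially on $A/\fm^{c+1}$, then it has level $c$. This is clear for $i=0$, and for $i\ge1$ it follows by expanding $\tau(z_1\cdots z_i)$, where $z_1,\dots,z_i\in\fm$.

\begin{proposition}
\label{iterate}
If an endomorphism $\sigma$ of $A$ acts trivially on $\fm/(\fm^2+\pi A)$, then $\sigma^{p^{1+r}}$ has level $c=\min\{p^r,e+1\}$, and $c>e/(p-1)$.
\end{proposition}

\begin{proof}
On the $k_v$-vector space $\fm/\fm^2$, the linear map $\sigma-1$ kills $\pi$ and has image in the span of $\pi$. Its square is therefore zero, so $\sigma^p-1=(\sigma-1)^p=0$ on $\fm/\fm^2$. Since $A=\fo_v+\fm$, the map $\sigma^p$ acts trivially on $A/\fm^2$. Thus $\Delta=\sigma^p-1$ maps each $\fm^i$ into $\fm^{i+1}$. Now
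\[
\sigma^{p^{1+r}}-1=(1+\Delta)^{p^r}-1\in\Delta^{p^r}+p\Delta\,\Z[\Delta]
\]
and $p\in\fm^e$, which gives the level. Both $p^r$ and $e+1$ exceed $e/(p-1)$.
\end{proof}

\begin{proposition}
\label{rigid}
Let $\tau$ be an endomorphism of $A$ of level $c>e/(p-1)$. Let $P$ be a prime ideal of $A$ contained in the kernel of an $\fo_v$-algebra homomorphism $\beta:A\lra\fo_v$, and let $f\in A$. If the sequence $(\tau^j(f)\bmod P)_{j\ge0}$ is constant on an arithmetic progression, then it is constant.
\end{proposition}

\begin{proof}
The map $\beta$ factors through the domain $R=A/P$, so $R$ contains $\fo_v$. Let $z_1,\dots,z_d\in R$ be the images of generators of $\fm$, and put
\[
B=R[z_1/\pi,\dots,z_d/\pi]\subseteq R[1/\pi].
\]
This is a Noetherian domain, and $\fm R\subseteq\pi B$. Since $\beta$ is surjective, we have $\beta(\fm)\subseteq\pi\fo_v$. So the extension $R[1/\pi]\lra K$ of $\beta$ maps $B$ into $\fo_v$, which shows that $\pi$ is not a unit of $B$.

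We have $(\tau-1)^i(f)\in\fm^{ci}$, so the image of this element in $R$ is $\pi^{ci}b_i$ for some $b_i\in B$. Since $\tau^j=\sum_{i=0}^j\binom ji(\tau-1)^i$, Proposition~\ref{sequence} applies.
\end{proof}

\section{Bounds on the length of an orbit}
\label{orbits}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\alpha\in\cY(\fo_v)$, and let $\cY_i$ be the closure of $\Phi^i(\cY)$. Each $\cY_i$ is irreducible and contains the section $\Phi^i(\alpha)$, so it is the closure of its generic fiber. Since $\Phi$ is \'etale, these generic fibers all have the same dimension. Hence any inclusion $\cY_i\subseteq\cY_j$ is an equality.

By the pigeonhole principle, there are integers $\ell\ge0$ and $k\ge1$ with $\ell+k\le\#\cXb(k_v)$ such that the reduction $x\in\cXb(k_v)$ of $\Phi^\ell(\alpha)$ is fixed by $\Phi^k$. The local ring $(A,\fm)$ of $\cX$ at $x$ is as in Section~\ref{local}, and $\Phi^k$ induces an endomorphism $\sigma$ of $A$. The space $\fm/(\fm^2+\pi A)$ is the cotangent space of $\cXb$ at $x$. It has dimension at most $g$ because $\cX$ is smooth. Because $\Phi$ is \'etale, $\sigma(\fm)$ generates $\fm$, so $\sigma$ acts invertibly on this space, with some order $s\le\#\GL_g(k_v)$. By Proposition~\ref{iterate} applied to $\sigma^s$, the endomorphism $\tau$ of $A$ induced by $\Phi^m$, where
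\[
m=ksp^{1+r},
\]
has level $c>e/(p-1)$.

Identify $\Spec A$ with the set of points of $\cX$ which specialize to $x$, and let $P\in\Spec A$ be the generic point of $\cY_\ell$. The section $\Phi^\ell(\alpha)$ of $\cY_\ell$ gives an $\fo_v$-algebra homomorphism $A\lra\fo_v$ which kills $P$. The generic point of $\cY_{\ell+jm}$ is
\[
P_j=\{f\in A:\tau^j(f)\in P\}.
\]
Since $\cY$ is preperiodic, there are $a\ge0$ and $n\ge1$ such that $P_{a+nj}=P_a$ for all $j\ge0$. So, if $f\in P_a$, then $\tau^{a+nj}(f)\in P$ for all $j\ge0$, and Proposition~\ref{rigid} gives $\tau^j(f)\in P$ for all $j\ge0$. Thus $P_a\subseteq P_j$, that is, $\cY_{\ell+jm}\subseteq\cY_{\ell+am}$, for all $j\ge0$.

These inclusions are equalities by the first paragraph. Taking $j=0$ and $j=1$, we obtain $\cY_\ell=\cY_{\ell+m}$. The length of the orbit of $\cY$ is therefore at most
\[
\ell+m\le p^{1+r}s\,(\ell+k)\le p^{1+r}\cdot\#\GL_g(k_v)\cdot\#\cXb(k_v).\qedhere
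\]
\end{proof}

The same proof covers singular schemes, and it gives a bound which is linear in $e$.

\begin{cor}
\label{singular}
Let $\Phi$ be an unramified endomorphism of an $\fo_v$-scheme $\cX$ of finite type. Let $d\ge1$ be an integer bounding the dimensions of the cotangent spaces of $\cXb$ at its $k_v$-points. Then the orbit of any preperiodic subvariety $\cY$ with $\cY(\fo_v)\ne\emptyset$ has length at most $2pe\cdot\big((\#k_v)^d-1\big)\cdot\#\cXb(k_v)$.
\end{cor}

\begin{proof}
Smoothness was used above only to bound the dimension of the cotangent space, and both uses of \'etaleness require only that $\Phi$ be unramified. So the length is at most $p^{1+r}s\cdot\#\cXb(k_v)$. By the Cayley--Hamilton theorem, the powers of a matrix of size at most $d$ lie in a $k_v$-vector space of dimension at most $d$, whence $s\le(\#k_v)^d-1$. The least admissible $r$ satisfies $p^r\le\max\{1,pe/(p-1)\}\le2e$.
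\end{proof}

\section{Burnside's problem}
\label{groups}

Taking $P=0$ in Proposition~\ref{rigid}, we recover \cite[Theorem~3.1]{BGT15}, without the factor $\#\GL_g(k_v)$ which appears there.

\begin{theorem}
\label{torsion}
Let $\cX$ be an integral separated $\fo_v$-scheme of finite type which is smooth of relative dimension $g$ along a section $\alpha\in\cX(\fo_v)$. Then every torsion subgroup $G$ of $\Aut(\cX)$ satisfies
\[
\#G\le(\#k_v)^{g(e+1)\binom{g+e+1}{g}}\cdot\#\cXb(k_v).
\]
\end{theorem}

\begin{proof}
Let $x$ be the reduction of $\alpha$, and let $(A,\fm)$ be the local ring of $\cX$ at $x$. The stabilizer $G_x$ has index at most $\#\cXb(k_v)$ in $G$, and it acts faithfully on the domain $A$ because $\cX$ is integral and separated. Suppose that $\tau\in G_x$ acts trivially on $A/\fm^{e+2}$, and let $n$ be its order. Then $\tau$ has level $e+1$, and $\tau^{nj}(f)=f$ for all $f\in A$ and $j\ge0$. Proposition~\ref{rigid}, with $P=0$ and with $\beta$ given by $\alpha$, shows that $\tau=1$.

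So $G_x$ acts faithfully on $A/\fm^{e+2}$. Write $\fm=(\pi,z_1,\dots,z_g)$. The $z_i$ generate the $\fo_v$-algebra $A/\fm^{e+2}$, so $\#G_x\le\big(\#(\fm/\fm^{e+2})\big)^g$. Finally, $\fm/\fm^{e+2}$ has length at most $\sum_{i=1}^{e+1}\binom{g+i}{g}\le(e+1)\binom{g+e+1}{g}$.
\end{proof}

Theorem~\ref{Burnside} follows by passing to a model over $\Z_p$, as in \cite{BGT15}. We use Cassels' embedding theorem \cite{Cassels}: given finitely many nonzero elements of a finitely generated extension of $\Q$, there are infinitely many primes $p$ for which the field embeds in $\Q_p$ so that these elements become $p$-adic units.

\begin{proof}[Proof of Theorem~\ref{Burnside}]
Let $X$ be the variety and let $H$ be the group. After extending the base field, we may assume that $X$ has a smooth rational point. We spread out $X$, this point, and finitely many generators of $H$ together with their inverses. This gives a flat separated model $\cX_R$ of finite type over a finitely generated subring $R$ of the base field, with a section in its smooth locus, such that the generators extend to automorphisms of $\cX_R$. By flatness and separatedness, an automorphism of $\cX_R$ is determined by its base change to any field containing $R$. So the extended generators generate a copy of $H$.

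By Cassels' theorem, $R$ embeds in $\Z_p$ for some $p$. The base change of $\cX_R$ to $\Z_p$ is flat with integral generic fiber, hence integral, and $H$ acts faithfully on it. By Theorem~\ref{torsion}, $H$ is finite.
\end{proof}

\section{Other questions}
\label{questions}

For ramified maps there is no bound independent of $\Phi$. Indeed, given $n$, choose $h\in K[t]$ of degree $d\ge1$ which permutes $1,\dots,n$ cyclically. For large $N$, the formula
\[
\Phi(x,y)=\big(\pi^Nx^d,\ \pi^Nx^dh(y/x)\big)
\]
defines an endomorphism of $\bA^2_{\fo_v}$ under which the line $y=x$ has period $n$. One may still hope for a bound depending on $\Phi$. This leads to the following local variant of \cite[Question~6.2]{BGT15}.

\begin{question}
Let $\Phi$ be an arbitrary endomorphism of a smooth $\fo_v$-scheme of finite type. Are the periods of the periodic subvarieties $\cY$ with $\cY(\fo_v)\neq\emptyset$ bounded?
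\end{question}

Our argument does not answer this, since at a ramified fixed point no iterate of $\Phi$ acts trivially on the cotangent space.

\end{document}
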